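# Macroscopic Quantum Tunneling of a Pinned Fluxon at Arbitrary Bias, Temperature and Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The escape of a fluxon from a weak microresistor is studied in the full dissipative sine-Gordon field theory. We prove that the decay exponent equals that of a single particle with an explicit nonlinear dissipation kernel. The relative error is $O(\varepsilon^{1/3})$, where $\varepsilon$ is the pinning strength, and it is uniform in the bias, the temperature and the damping strength. The formula of Kato and Imada is the special case of nearly critical bias, zero temperature and weak damping. At weak bias $f$, the exponent is reduced to a quadrature. At zero temperature it grows as $f^{-1}\ln f^{-1}$, whereas the Caldeira-Leggett particle gives at least $f^{-2}$. The usual description therefore overestimates the exponent by an unbounded factor.

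**Keywords:** macroscopic quantum tunneling, fluxon, long Josephson junction, dissipation, sine-Gordon equation

## §1. Introduction

A long Josephson junction is one of the few systems in which the quantum motion of a soliton can be measured. With a microresistor of strength $\varepsilon>0$ at the origin, its phase difference obeys [1,2]

$$\phi_{tt}-\phi_{xx}+\sin\phi+\alpha\phi_t-\beta\phi_{xxt}+f-\varepsilon\delta(x)\sin\phi=0. \tag{1.1}$$

The units are the Josephson length and the inverse plasma frequency. The bias current is $f$, and $\alpha,\beta$ describe quasiparticle losses. A fluxon stays pinned below a depinning current $f_c$, but escapes at a rate $\Gamma\propto e^{-B}$.

Kato and Imada [1] calculated this rate for $\varepsilon\ll1$. Their exponent is

$$g^2B\simeq82.2\,\eta^{5/4}\varepsilon^{-3/4}(1+1.74a). \tag{1.2}$$

Here $g^2$ is the normalized Planck constant, $\eta=f_c-f$, and $a$ is $\bar\alpha=\alpha+\beta/3$ divided by twice the oscillation frequency in the well. The formula requires $\eta\ll f_c$, $T=0$ and $a\ll1$. It treats the fluxon as a Caldeira-Leggett particle [3], a description that they derived for displacements much smaller than the fluxon width. They noted that the action must change for larger displacements, which occur at every bias except close to $f_c$.

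Tunneling of a single fluxon was later observed [4]. Shnirman, Ben-Jacob and Malomed treated virtual plasmons perturbatively [5], and Kim and Dhungana added a resonant cavity [6]. Vogel *et al.* developed a single-mode theory for fractional vortices near the depinning current [7]. None of these works controls the dissipative field theory over the whole bias range.

Related effects are known in other problems. Hida and Eckern showed that dissipation drastically changes the weak-field rate of soliton pair creation in a uniform chain [8]. Dissipative actions that are not quadratic in the displacement occur for domain walls in metals [9]. At weak drive, the exponent for a pancake vortex depends on its pinning well only through the depth [10].

In this paper we remove all three restrictions on (1.2). We bound the field-theoretic exponent from both sides by that of an explicit one-particle action, without assuming that the fluxon is rigid or slow. We then solve this problem at weak bias, where the fluxon tunnels over many times its own width.

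The effective action is derived in §2, and the weak-bias exponent in §3. Concluding remarks are made in §4, and technical estimates are proved in the appendices. Throughout, $\varepsilon$ is small and $\alpha\ge\beta\ge0$. The positive constants $C,c$, and those in $O(\cdot)$, are independent of all parameters.

## §2. Formulation

### 2.1 Action of the field

Put $\gamma=\arcsin f$ and $\phi=2\pi-\gamma-u$, so that $u$ falls from $2\pi$ to $0$ across the fluxon. Up to a constant, the static energy is exactly

$$E[u]=\int\Big[\tfrac12u_x^2+(1-\cos u)\cos\gamma\Big]dx-2\pi f\,q[u]-\varepsilon\big[1-\cos(u(0)+\gamma)\big], \tag{2.1}$$

where

$$q[u]=\int[A(u)-\Theta(-x)]\,dx,\qquad A(u)=\frac{u-\sin u}{2\pi},$$

and $\Theta$ is the step function. Thus $q[u]$ assigns a position to every configuration. For the kink $k_q=4\arctan e^{q-x}$, it equals $q$.

We use the two Ohmic baths of Ref. 1. Let $P=1/T$ be the period in imaginary time, $\Delta_su=u(\tau+s)-u(\tau)$, and $\|\cdot\|$ the $L^2$ norm in $x$. The action is $S=K[u]+\int_0^P(E[u]-E_*)\,d\tau$, where $E_*$ is the energy of the pinned fluxon and

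$$K[u]=\int_0^P d\tau\Big\{\tfrac12\|u_\tau\|^2+\frac1{2\pi}\int_0^\infty\frac{ds}{s^2}\big(\alpha\|\Delta_su\|^2+\beta\|\Delta_su_x\|^2\big)\Big\}. \tag{2.2}$$

A Fourier mode $(k,\Omega)$ has the weight $\frac12(\Omega^2+\alpha|\Omega|+\beta k^2|\Omega|)$ in $K$.

As usual in semiclassical decay theory [3,11], the exponent is the height of the lowest pass out of the metastable state:

$$g^2B=\inf\,\sup S. \tag{2.3}$$

The supremum is taken along a continuous family of periodic fields, leading from the pinned fluxon to a static fluxon far down the slope. The infimum is over all such families. Zero temperature means the limit $T\to0$.

### 2.2 Effective action for arbitrary displacements

For two kinks a distance $z$ apart, define $F(z)=\|k_z-k_0\|^2$ and $G(z)=\|k_z'-k_0'\|^2$. Since $\int\operatorname{sech}x\operatorname{sech}(x-z)\,dx=2z/\sinh z$,

$$F(z)=16\int_0^z\frac{(z-r)\,r}{\sinh r}\,dr,\qquad G(z)=16\Big(1-\frac z{\sinh z}\Big). \tag{2.4}$$

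The dissipation kernel is $\mathcal F=\alpha F+\beta G$. It is convex, because

$$\mathcal F''=16(\alpha-\beta)\frac z{\sinh z}+32\beta\,\frac{\sinh z\cosh z-z}{\sinh^3z}\ge0.$$

It never exceeds the Caldeira-Leggett kernel $8\bar\alpha z^2$, and agrees with it up to a factor $1+O(z^2)$. At large distance, however, it grows only as $4\pi^2\alpha|z|$.

The depinning current follows by the standard matching of first integrals (cf. Ref. 12). Let $\theta=\phi(0)$. The slopes $p_\pm=\phi_x(\pm0)$ of a static fluxon satisfy

$$p_-^2=2[\cos\gamma-\cos\theta+f(\theta+\gamma)],\qquad p_-^2-p_+^2=4\pi f,\qquad p_--p_+=\varepsilon\sin\theta.$$

Eliminating them gives

$$(2\pi f/\varepsilon)^2=\sin^2\theta\,\big[2(\cos\gamma-\cos\theta)+2f(\theta+\gamma-\pi)-\tfrac14\varepsilon^2\sin^2\theta\big].$$

Two roots merge near $\cos\theta=-1/3$, at the current

$$f_c=f_0\Big[1-\frac{\arccos(1/3)}{2\sqrt3\,\pi}\,\varepsilon+O(\varepsilon^2)\Big],\qquad f_0=\frac{4\varepsilon}{3\sqrt3\,\pi}. \tag{2.5}$$

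We rescale the bias to $\tilde f=ff_0/f_c$, using the exact $f_c$. Let $q_0$ be the local minimum of $-2\pi\tilde fq-2\varepsilon\operatorname{sech}^2q$. For periodic paths $y(\tau)\ge0$, which we call loops, define $S_1=K_1[y]+\int_0^PV(y)\,d\tau$ with

$$K_1[y]=\int_0^Pd\tau\Big\{4\dot y^2+\frac1{2\pi}\int_0^\infty\frac{ds}{s^2}\,\mathcal F(\Delta_sy)\Big\}, \tag{2.6}$$

$$V(y)=-2\pi\tilde fy+2\varepsilon\big[\operatorname{sech}^2q_0-\operatorname{sech}^2(q_0+y)\big]. \tag{2.7}$$

Let $b=\inf\sup S_1$, over families that are continuous in the uniform norm and lead from $y=0$ to a large constant.

**Result I.** *For sufficiently small $\varepsilon$, and for all $0<f<f_c$, $T>0$ and $\alpha\ge\beta\ge0$,*

$$(1-C\varepsilon^{1/3})\,b\le g^2B\le(1+C\varepsilon)\,b. \tag{2.8}$$

The damping need not be small. Near $f_c$, the bounce has a size of order $(\eta/\varepsilon)^{1/2}$. Then $\mathcal F$ is quadratic and $V$ is cubic, and (1.2) is recovered for $T=0$ and $a\ll1$.

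### 2.3 Derivation of the effective action

We use three static facts, proved in Appendix A.

(i) At fixed $q[u]=q$, the energy has a minimizer $\Phi_q$. Its value is $U(q)=8-2\pi fq+U_p(q)$, with $|U_p|,|U_p'|,|U_p''|\le C\varepsilon$. The squared distances between the $\Phi_q$, and between their $x$-derivatives, equal $F$ and $G$ up to factors $1+O(\varepsilon)$.

(ii) Let $R=E[u]-U(q[u])\ge0$. For any two configurations and $C\varepsilon\le\zeta\le1/4$,

$$\|u-u'\|^2\ge(1-2\zeta)F(q-q')-C(R+R')/\zeta. \tag{2.9}$$

The same holds for $\|u_x-u_x'\|^2$, with $G$ in place of $F$.

(iii) Let $q_*$ be the pinned position and $M(y)=\int_0^y|V'|$. Then $U(q)\ge E_*$ for $q\le q_*$, and

$$|U(q_*+y)-E_*-V(y)|\le C\varepsilon M(y)\qquad(y\ge0). \tag{2.10}$$

Appendix C shows that multiplying $K_1$ by $1\pm\zeta$, or adding $\pm\zeta M$ to $V$, changes $b$ only by a factor $1+O(\zeta)$.

The upper bound in (2.8) now follows by inserting $u=\Phi_{q_*+y(\tau)}$. To make the family of fields continuous, we first average $y$ over an arbitrarily short time. This does not increase $K_1$, and changes the potential term arbitrarily little.

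For the lower bound, we map an arbitrary field to a loop in three steps. Put $\kappa=\varepsilon^{1/3}$ and $q(\tau)=q[u(\cdot,\tau)]$. Define a time $w$ by

$$w^{-2}+\alpha/w=\kappa.$$

First, we remove times shorter than $w$ from $K$. Mode by mode,

$$\Omega^2\ge\frac4{w^2}\sin^2\frac{\Omega w}2,\qquad\int_0^w\frac{ds}{s^2}\sin^2\frac{\Omega s}2\ge\frac1w\sin^2\frac{\Omega w}2.$$

The second inequality holds for $|\Omega|w\le2\pi$ because the integrand decreases. Otherwise the range $s<\pi/|\Omega|$ alone contributes at least $|\Omega|/\pi>1/w$.

Hence $K$ can only decrease if $u_\tau$ is replaced by $\Delta_wu/w$, and the weight $ds/s^2$ on $s<w$ by a point mass $1/w$ at $s=w$. Call the new weight $\nu(ds)$. The finite differences now have total coefficient $O(\kappa)$. Applying (2.9), with $\zeta$ a large multiple of $\kappa$, gives

$$K[u]+\tfrac12\int R\,d\tau\ge(1-C\kappa)K_w[q], \tag{2.11}$$

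$$K_w[q]=\int d\tau\Big\{\frac{F(\Delta_wq)}{2w^2}+\frac1{2\pi}\int\nu(ds)\,\mathcal F(\Delta_sq)\Big\}.$$

Second, we make the path slow. Let $\bar q(\tau)=w^{-1}\int_0^wq(\tau+s)\,ds$, so that $w\dot{\bar q}=\Delta_wq$. Let $\tilde q$ be the path closest to $\bar q$ in $L^2$ among those with $w|\dot{\tilde q}|\le\sqrt\kappa$. By Jensen's inequality and Appendix B, for $j=F$ or $\mathcal F$,

$$\int j(\Delta_s\tilde q)\,d\tau\le\int j(\Delta_sq)\,d\tau,\qquad\int j(w\dot{\tilde q})\,d\tau\le\int j(\Delta_wq)\,d\tau. \tag{2.12}$$

The first inequality controls the part $s>w$ of $K_1[\tilde q]$. The remainder is at most $(4+4\bar\alpha w/\pi)\int\dot{\tilde q}^2d\tau$. It is controlled by the second inequality, since $j$ is quadratic up to a factor $1+O(\kappa)$ for arguments below $\sqrt\kappa$. Thus

$$K_1[\tilde q]\le(1+C\kappa)K_w[q]. \tag{2.13}$$

Third, we estimate the change in the potential term. For $s\le w$ we have $4\kappa\sin^2(\Omega s/2)\le\Omega^2+2\alpha|\Omega|$. Together with (2.9) at $\zeta=1/4$, this gives

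$$Y\equiv\max_{s\le w}\int F(\Delta_sq)\,d\tau\le C\Big(K[u]/\kappa+\int R\,d\tau\Big).$$

The deviation of $U$ from its tangent, at a distance $z$, is at most $C\varepsilon\min(z^2,|z|)\le C\varepsilon F(z)$. Expanding about $\bar q$, and using the convexity of $F$, we find that averaging changes $\int U\,d\tau$ by at most $C\varepsilon Y$.

The projection preserves the time average, and hence the bias term. It alters the path only where the speed limit is attained (Appendix B). By (2.12), that set has measure at most $Y/F(\sqrt\kappa)\le CY/\kappa$. Therefore

$$\int[U(\tilde q)-U(q)]\,d\tau\le C\varepsilon Y/\kappa\le C\kappa K[u]+C\kappa^2\int R\,d\tau. \tag{2.14}$$

Finally, put $y=\max(\tilde q-q_*,0)$. By (iii), this raises neither $K_1$ nor the potential term. Combining (2.10), (2.11), (2.13) and (2.14),

$$S[u]\ge(1-C\kappa)K_1[y]+\int[V(y)-C\varepsilon M(y)]\,d\tau.$$

The map $u\mapsto y$ is continuous and takes the two end points to admissible end points. Appendix C then gives the lower bound in (2.8).

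## §3. Tunneling from the Metastable State at Weak Bias

In this section and Appendix D, we write $f$ for $\tilde f$. The barrier top is at $y_t$, and its height is $V_t$.

### 3.1 Representation by durations

Let $\ell(x)$ be the time that a loop spends above the level $x$, and put $\sigma(\ell)=\sin(\pi T\ell)/\pi T$. For $y>y'$,

$$\mathcal F(y-y')=\iint_{y'<x'<x<y}\mathcal F''(x-x')\,dx\,dx'.$$

Also $\sum_n(s+nP)^{-2}=\sigma(s)^{-2}$. The dissipative term is therefore a positive combination of the integrals of $\sigma(\tau-\tau')^{-2}$ over $\{y(\tau)>x\}\times\{y(\tau')<x'\}$. At given durations, each integral is smallest when the sets above the two levels are concentric intervals [13]. (Level sets are used in this way in Ref. 14.)

Symmetric rearrangement also does not increase $\int\dot y^2d\tau$, preserves $\int V\,d\tau$, and is continuous in the uniform norm. We may thus take all loops to be even in $\tau$ and decreasing in $|\tau|\le P/2$. Performing the time integrals, the dissipative term becomes

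$$4\pi\alpha\int_0^\infty dz\,\omega(z)\int dx\,\ln\frac{\sigma\big((\ell_1+\ell_2)/2\big)}{\sigma\big((\ell_1-\ell_2)/2\big)},\qquad\ell_1=\ell(x),\quad\ell_2=\ell(x+z). \tag{3.1}$$

The logarithm is nonnegative, and is zero if $\ell_1=P$ or $\ell_2=0$. The weight $\omega=\mathcal F''/4\pi^2\alpha$ is a probability density on $z>0$.

We need its mean $\bar z$ and the length $z_0=\exp\int\omega\ln z\,dz$. The formula $\int_0^\infty z^{s-1}dz/\sinh z=2(1-2^{-s})\Gamma(s)\zeta(s)$, continued to $s=0$ for the $\beta$ term, gives $\bar z<2$ and

$$\ln z_0=\frac{\ln2}3+\Gamma'(2)+\frac{\zeta'(2)}{\zeta(2)}-\frac{4\ln2}{\pi^2}\frac\beta\alpha\simeq0.084-0.281\frac\beta\alpha.$$

### 3.2 Tunneling exponent

Define a speed $v(\ell)>0$ and a function $h(\ell)$ by

$$8v+2\pi\alpha\Big[1+\ln\frac{\sigma(\ell)\,v}{z_0}\Big]=\pi f\ell,\qquad h=4v^2+2\pi\alpha v, \tag{3.2}$$

and put

$$\mathcal B(D)=\max_{0\le L\le1/T}\int_0^L[D-h(\ell)]\,d\ell. \tag{3.3}$$

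**Result II.** *Let $\mu=f+\alpha T$ and $\Lambda=\ln[(\varepsilon+\alpha^2)/f]$. If $\mu\Lambda/\varepsilon$ is sufficiently small, then*

$$b=\mathcal B(2\varepsilon)\,[1+O(\mu\Lambda/\varepsilon)]. \tag{3.4}$$

To prove this, note that $v$ is an increasing convex function of the convex function $\pi f\ell-2\pi\alpha\ln\sigma(\ell)$. Hence $v$ and $h$ are convex in $\ell$. They are smallest at $\ell_m$, where $\pi T\cot\pi T\ell_m=f/2\alpha$. For $\alpha=0$, we set $\ell_m=0$.

We begin with the lower bound. For any $L<P$, every family contains a loop with $y(L/2)=y_t$. Measure levels from $y_t$, and let $X$ be the height of this loop above $y_t$. Since $V\ge0$ before the top and $V'\ge-2\pi f$ after it,

$$\int V\,d\tau\ge V_tL-2\pi f\int_0^X\ell\,dx. \tag{3.5}$$

The inequality $4\dot y^2\ge8v|\dot y|-4v^2$, with $v=v(2|\tau|)$, gives

$$\int4\dot y^2d\tau\ge16\int_0^Xv(\ell(x))\,dx-4\int_0^Lv^2d\ell. \tag{3.6}$$

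For the dissipation, let $\bar v$ be the mean of $v$ on $[\ell_2,\ell_1]$. Use $\sigma(s)\le s$, and $-\ln r\ge1-r$ with $r=(\ell_1-\ell_2)\bar v/2z$. The logarithm in (3.1) is then at least

$$\ln\sigma\Big(\frac{\ell_1+\ell_2}2\Big)+\ln\frac{\bar v}z+1-\frac1{2z}\int_{\ell_2}^{\ell_1}v\,d\ell.$$

By concavity, the first two terms sum to at least the mean of $\ln(\sigma v/z)$ on $[\ell_2,\ell_1]$. The function $p(\ell)=\pi f\ell-8v(\ell)$ is concave too. By (3.2), $4\pi\alpha$ times the logarithm is therefore at least

$$p(\ell_1)+p(\ell_2)+4\pi\alpha\ln\frac{z_0}z-\frac{2\pi\alpha}z\int_{\ell_2}^{\ell_1}v\,d\ell.$$

We integrate this with the weight $\omega(z)$ over $0<x<x+z<X$.

- Since $p\le\pi fL$, the first two terms give at least $2\int_0^Xp\,dx-2\pi f\bar zL$.
- The third gives a nonnegative amount, because $\ln(z_0/z)$ has zero mean and both it and $\max(X-z,0)$ decrease with $z$.
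- The last gives at least $-2\pi\alpha\int_0^Lv\,d\ell$.

On adding (3.5) and (3.6), all integrals over $x$ cancel. Maximizing over $L$,

$$b\ge\mathcal B(V_t-2\pi f\bar z). \tag{3.7}$$

For the upper bound, put $D=2\varepsilon$ and note that $V\le D-2\pi fy$. For $L\ge\ell_m$, take the loop that vanishes for $|\tau|\ge L/2$, is flat for $|\tau|\le\ell_m/2$, and has speed $v(2|\tau|)$ in between. Its action is at most

$$\hat S(L)=K_1[y]+DL-2\pi f\int y\,d\tau,\qquad\hat S(\ell_m)=D\ell_m.$$

Increasing $L$ by $dL$ inserts a layer of thickness $v(L)\,dL/2$ at the bottom. All higher layers are slower, so $t=(L-\ell_2)/2\ge z/v(L)$ whenever $\ell_2>0$. Since $\sigma(L-t)/\sigma(t)\le1+\sigma(L)/t$, each new logarithm in (3.1) is at most $\ln(\sigma v/z)+z/\sigma v$. Hence

$$\frac{d\hat S}{dL}\le D+4v^2-\pi fLv+2\pi\alpha v\ln\frac{\sigma v}{z_0}+\frac{2\pi\alpha\bar z}\sigma=D-h(L)+\frac{2\pi\alpha\bar z}{\sigma(L)}. \tag{3.8}$$

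At $L=P-\alpha/D$, we apply $V\le D-2\pi fy$ over the whole period, which adds $\alpha$ to the bound. Replacing $y$ by $\max(y,y_1)$ and raising $y_1$ then lowers the bound and completes the family.

Appendix D shows that (3.7) and (3.8) both reduce to $\mathcal B(2\varepsilon)$ within the stated error. This proves (3.4).

### 3.3 Limiting cases and estimates

Without damping, $v=\pi f\ell/8$, and

$$\mathcal B=2\varepsilon L-\frac{\pi^2f^2L^3}{48},\qquad L=\min\Big(\frac1T,\frac{4\sqrt{2\varepsilon}}{\pi f}\Big).$$

At $T=0$ this is $16\sqrt2\,\varepsilon^{3/2}/3\pi f$, the WKB value for a triangular barrier.

Now let $T=0$ and $f\to0$ at fixed $\alpha>0$. On the increasing branch of $v$, (3.2) gives

$$\frac{f\ell}{2\alpha}=\ln\Big(\frac{2\alpha v}{z_0f}\ln\frac1f\Big)+1+\frac{4v}{\pi\alpha}+o(1).$$

Integration by parts gives $\mathcal B=\int\ell\,dh+O(\alpha\Lambda)$ along this branch. With $v_*$ the positive root of $4v_*^2+2\pi\alpha v_*=2\varepsilon$, we obtain

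$$\mathcal B=\frac{4\alpha\varepsilon}f\ln\Big(\frac{2\alpha v_*}{z_0f}\ln\frac1f\Big)+\frac{12\alpha v_*^2}f+\frac{64v_*^3}{3\pi f}+o(f^{-1}). \tag{3.9}$$

By Result I, the field theory therefore has

$$B=\frac{4\alpha\varepsilon}{g^2f}\ln\frac1f\;\big[1+O(\varepsilon^{1/3})+o(1)\big]\qquad(T=0,\ f\to0). \tag{3.10}$$

We compare this with the Caldeira-Leggett exponent $b_{\rm CL}$, obtained from $\mathcal F=8\bar\alpha z^2$. Apply (3.5), drop the inertial term, and keep only the part of the loop above $y_t$. The remaining quadratic problem is minimized by the semicircle $(\pi f/4\bar\alpha)(L^2/4-\tau^2)^{1/2}$. Thus, at $T=0$,

$$b_{\rm CL}\ge\max_L\Big(V_tL-\frac{\pi^3f^2L^2}{32\bar\alpha}\Big)\simeq\frac{32\bar\alpha\varepsilon^2}{\pi^3f^2}.$$

The ratio $b_{\rm CL}/b$ diverges at least as fast as $\varepsilon/(f\ln f^{-1})$. The reason is that each point of the junction has its own bath, and the phase at that point changes by only $2\pi$, however far the fluxon travels.

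The temperature scale changes accordingly. The Arrhenius exponent $2\varepsilon/g^2T$ equals (3.10) at $T\simeq f/(2\alpha\ln f^{-1})$. For the Caldeira-Leggett particle, the corresponding temperature is at most of order $f^2/\bar\alpha\varepsilon$.

For $\varepsilon=0.1$, the value used in Ref. 1, the shift (2.5) of the depinning current is about $2.8\times10^{-4}$. This is nine times the undamped switching width estimated there, so $\eta$ must be measured from the corrected $f_c$.

## §4. Concluding Remarks

We have determined the decay exponent of a weakly pinned fluxon for every bias below depinning, every temperature and every damping strength with $\beta\le\alpha$. The one-particle picture survives throughout, provided that the quadratic dissipation kernel is replaced by $\mathcal F$. At weak bias, this replacement changes the law of decay.

The results concern the semiclassical exponent (2.3), and we have not calculated the prefactor. The constants in the error terms have not been evaluated, and the power $1/3$ may not be optimal. The cases $\beta>\alpha$ and strong pinning remain open.

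For $g^2\sim10^{-3}$, the weak-bias rates are too small to measure, and (3.4) describes the lifetime of a stored fluxon. A direct test would need larger $g^2$, for which high-impedance junctions [15] are candidates.

## Appendix A: Static Configurations

Let $f\le\varepsilon$ and $H[u]=\int(\frac12u_x^2+1-\cos u)\,dx$. Then $E+2\pi fq$ is $H$ plus a smooth perturbation of order $\varepsilon$.

The Hessian $-\partial_x^2+\cos k_q$ of $H$ is nonnegative, with a gap above its only zero mode $k_q'$. This mode is transverse to the constraint $q[u]=q$. The implicit function theorem, applied uniformly in $q$, gives a strict constrained minimum $\Phi_q=k_q+\xi_q$, with

$$U=8-2\pi fq-2\varepsilon\operatorname{sech}^2q+\rho(q),$$

$$\|\partial_q^n\xi_q\|_{H^1}\le C\varepsilon,\qquad|\partial_q^n\rho|\le C\varepsilon^2,\qquad|\partial_f\partial_q^n\rho|\le C\varepsilon\qquad(n\le4).$$

In particular, $\|\xi_q-\xi_{q+z}\|_{H^1}\le C\varepsilon\min(1,|z|)$, while $F,G\ge c\min(1,z^2)$.

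From (2.1), $R\ge(1-C\varepsilon^2)(H-8)-C\varepsilon$. We use the known fact that $H\ge8$, and that a configuration with $H-8$ small is close in $H^1$ to a translate of the kink [16]. Hence there is an $r_0>0$ such that $R\le r_0$ implies $\|u-\Phi_q\|_{H^1}^2\le CR$. So $\Phi_q$ is the global constrained minimum, which proves (i). We also obtain $\int(1-\cos u)\,dx\le C(1+R)$.

If $R,R'\le r_0$, statement (ii) follows from (i) and $\|\psi+\psi'\|^2\ge(1-\zeta)\|\psi\|^2-\|\psi'\|^2/\zeta$.

If $R+R'>r_0$, the statement for $G\le16$ is trivial. For $F$, write $u=2\pi n+r$ at each point, with $n$ an integer and $|r|\le\pi$, and likewise for $u'$. Then

$$(u-u')^2\ge(1-\zeta)4\pi^2|n-n'|-(r-r')^2/\zeta,$$

$$|A(u)-A(u')|\le|n-n'|+C(r^2+r'^2).$$

Integrating, and using $r^2\le C(1-\cos u)$ and $F(z)\le4\pi^2|z|$, gives (2.9).

We turn to (iii). The force $U'$ has a nondegenerate maximum near $\tanh q=1/\sqrt3$. Its value vanishes at $f=f_c$ and has $f$-derivative $-2\pi[1+O(\varepsilon)]$. It therefore equals the maximum $2\pi(f_0-\tilde f)$ of $V'$, up to a factor $1+O(\varepsilon)$. Expanding $U'$ and $V'$ about their maxima gives, uniformly up to $f_c$,

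$$q_*=q_0+O(\varepsilon),\qquad U''(q_*)=V''(0)[1+O(\varepsilon)].$$

The left side of (2.10) is thus at most $C\varepsilon[V''(0)y^2+\varepsilon y^3]$ for $y\le1$. For $y\ge1$, it is at most $C\varepsilon(\varepsilon+fy)$.

On the other hand, $V''(0)+|V'''(0)|\ge c\varepsilon$. Integrating the absolute value of the Taylor expansion of $V'$ gives $M\ge c[V''(0)y^2+\varepsilon y^3]$ for $y$ below a small constant. Beyond that constant, $M\ge c\varepsilon$ and $M\ge2\pi\tilde fy-2\varepsilon$. This proves (2.10).

Finally, $U$ is convex on $[-1/2,q_*]$, and $U(q)>U(0)$ for $q\le-1/2$. Hence $U\ge E_*$ for $q\le q_*$.

## Appendix B: Projection onto Slow Paths

Let $\Pi$ be the $L^2$ projection onto the convex set of periodic paths with speed at most $v_0$. This set is invariant under adding constants, so $\Pi$ preserves the time average.

The following contraction argument is of the type used in Ref. 17. Let $j$ be convex with bounded $j''$, scaled so that $j''\le1$. For two paths $q_1,q_2$, put $z=\Pi q_1-\Pi q_2$.

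Both $\Pi q_1-j'(z)$ and $\Pi q_2+j'(z)$ obey the speed limit, since their velocities are convex combinations of those of $\Pi q_1$ and $\Pi q_2$. Adding the variational inequalities of the two projections gives $\int(q_1-q_2-z)\,j'(z)\,d\tau\ge0$. By convexity,

$$\int j(\Pi q_1-\Pi q_2)\,d\tau\le\int j(q_1-q_2)\,d\tau.$$

Taking time translates of $\bar q$ gives the first inequality in (2.12). Replacing $j(z)$ by $j(wz/s)$ and letting $s\to0$ gives the second.

Suppose that $\Pi\bar q<\bar q$ on a closed interval. Then $\Pi\bar q$ must be the largest admissible path with its end values, since otherwise we could move it closer to $\bar q$. That path has speed $v_0$ almost everywhere. The case $\Pi\bar q>\bar q$ is the same.

## Appendix C: Stability of the Particle Exponent

We write $b[K_1,V;P]$ to show the dependences, and first prove that $b$ is nondecreasing in $P$.

Take a family of symmetric loops of period $P$, and restrict them to $|\tau|\le P'/2$, with $P'<P$. Follow the family until $y(P'/2)$ first reaches $y_t$. Up to that point, the discarded part has $V\ge0$. The logarithm in (3.1) also does not increase, because $s\cot s$ decreases on $(0,\pi)$.

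The restricted loop now lies entirely beyond the top. Replacing it by $\max(y,y_1)$ and raising $y_1$ lowers the action and completes the family. Hence $b(P')\le b(P)$.

Rescaling time leaves the dissipative term unchanged. For $\lambda\ge1$, it follows that

$$b[K_1,\lambda V;P]\ge b[K_1,V;\lambda P]\ge b[K_1,V;P].$$

Since $b$ is homogeneous of degree one in $(K_1,V)$, we obtain $b[K_1/\lambda,V]\ge b/\lambda$ and $b[\lambda K_1,V]\le\lambda b$.

Next, let $\chi_\lambda(y)$ equal $y$ for $y\le y_t$, and $y_t+\lambda(y-y_t)$ otherwise. The potential increases up to $y_t$, and is decreasing and concave beyond it. With $\lambda=(1+\zeta)/(1-\zeta)$, this implies

$$V-\zeta M\ge(1-\zeta)\,V\circ\chi_\lambda,\qquad V+\zeta M\le(1+\zeta)\,V\circ\chi_{1/\lambda}.$$

The maps $\chi_{\lambda^{\pm1}}$ change $K_1$ by a factor $1+O(\zeta)$, because $z\mathcal F'(z)/\mathcal F(z)$ is bounded. The preceding paragraph then gives the stability used in §2.3.

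## Appendix D: Errors at Weak Bias

Evaluating $V$ at $q_0+y=\frac12\ln(\varepsilon/f)$ gives $V_t\ge D-Cf\Lambda$, where $D=2\varepsilon$. So (3.7) yields $b\ge\mathcal B(D-Cf\Lambda)$.

For $\alpha>0$, the definition of $\ell_m$ gives

$$\sigma(\ell_m)^{-2}=\pi^2T^2+f^2/4\alpha^2,\qquad c\alpha/\mu\le\ell_m\le\min(2\alpha/f,P/2).$$

For $\ell\le\ell_m$, put $t=4v/\pi\alpha$. Then (3.2) implies $\sigma v\le z_0e^{-t}$, and hence

$$h\le C\alpha/\sigma,\qquad t\le\ln(1+C/\alpha\ell).$$

We use the first bound for $\ell>1/\alpha$, and the second for $\ell<1/\alpha$. This gives $\int_0^{\ell_m}h\,d\ell\le C\alpha\Lambda$. The first bound also gives $h(\ell_m)\le C\mu$.

The last term in (3.8) is at most $C\mu$ on $[\ell_m,P-\ell_m]$. Its integral from $P-\ell_m$ to $P-\alpha/D$ is at most $C\alpha\Lambda$. Therefore

$$\mathcal B(D-Cf\Lambda)\le b\le\mathcal B(D+C\mu)+C\alpha\Lambda. \tag{D.1}$$

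This also holds for $\alpha=0$, where these additional terms are absent.

For $D'$ near $D$, the maximizer $L_*$ in (3.3) is at least $\ell_m$, and $d\mathcal B/dD'=L_*$. The concavity of $D'-h$ on $[\ell_m,L_*]$ gives

$$\mathcal B(D')\ge\tfrac12(D'-C\mu)L_*-C\alpha\Lambda\ge\tfrac14D'L_*.$$

Thus $d\ln\mathcal B/d\ln D'\le4$, and $\alpha\Lambda\le C\mu\Lambda\,\mathcal B/D$. Substitution in (D.1) proves (3.4).
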